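\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\title[Counting scars for point scatterers]{The number of scarred eigenstates for arithmetic toral point scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the new eigenfunctions of a point scatterer on $\R^2/2\pi\Z^2$ that fail to equidistribute in momentum. In the weak coupling limit we give an asymptotic formula, of the shape
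$$c_1\,\frac{x\exp\big(c_2(\log\log x)^{2/3}\big)}{\log x\,(\log\log x)^{2/3}},$$
for the number of eigenvalues up to $x$ at which a given angular Fourier coefficient exceeds a given size. In the strong coupling limit we find the same leading term in the exponential. In both cases, every non-uniform limit of lattice point measures is a quantum limit along $x/(\log x)^{1+o(1)}$ eigenvalues. The exponent $1$ is optimal; the best exponent previously known was $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum ergodicity says that almost all eigenfunctions of a system spread out evenly in phase space at high energy. It is silent about the others. Eigenfunctions that do not equidistribute are called \emph{scarred}, and once they are known to exist one would like to know how many there are.

Kurlberg and Rosenzweig \cite{KR} raised this question for the Laplacian on the square torus perturbed by a delta potential. The ``new'' eigenfunctions of this model are quantum ergodic \cite{RU12,KU14}. Nevertheless, \cite[Theorem 3]{KR} provides $\gg x/(\log x)^A$ eigenvalues up to $x$ that scar in momentum, where $A>1$ is an unspecified constant. The purpose of this paper is to find the true number.

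\subsection{Toral point scatterers}
Give $\T^2=\R^2/2\pi\Z^2$ its Haar probability measure, place the scatterer at the origin, and let $e_\xi$, $\xi\in\Z^2$, be the characters of $\T^2$. Let $r(n)$ be the number of $\xi\in\Z^2$ with $|\xi|^2=n$, and put
$$
\cN=\{n\ge0:r(n)>0\},\qquad
S(\lambda)=\sum_{n\in\cN}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big).
$$
In the \emph{weak coupling} limit, which corresponds to a fixed self-adjoint extension, the new eigenvalues are the solutions of $S(\lambda)=\text{constant}$. In the \emph{strong coupling} limit the sum is first restricted to $|n-n_+|<n_+^\eta$, where $n_+$ is the least element of $\cN$ above $\lambda$ and $\eta\in(131/146,1)$ is fixed (see \cite{KR}). In either case we write $\Lambda$ for the set of new eigenvalues. Far enough out, each gap of $\cN$ contains exactly one of them, so there are $\asymp x/\sqrt{\log x}$ up to $x$.

The eigenfunction belonging to $\lambda\in\Lambda$ is $g_\lambda=G_\lambda/\|G_\lambda\|$, where
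$$
G_\lambda=\sum_{n\in\cN}\frac{\sqrt{r(n)}}{n-\lambda}\,\psi_n,\qquad
\psi_n=\frac1{\sqrt{r(n)}}\sum_{|\xi|^2=n}e_\xi .
$$
Let $\nu$ be the uniform probability measure on the unit circle. For positive $n\in\cN$ let $\mu_n$ be the probability measure giving equal mass to the points $\xi/|\xi|$ with $|\xi|^2=n$, and set $\mu_0=\nu$. The momentum distribution of $g_\lambda$ is
$$
\sigma_\lambda=\sum_{n\in\cN}w_\lambda(n)\mu_n,\qquad w_\lambda(n)=|\langle g_\lambda,\psi_n\rangle|^2 .
$$
By symmetry, only the Fourier coefficients of $\sigma_\lambda$ of order divisible by $4$ can be nonzero. Fix an integer $k\ge1$ and a threshold $0<t<1$, and define
$$
U(\lambda)=\int e^{4ik\theta}\,d\sigma_\lambda(\theta),\qquad
N(x,t)=\#\{\lambda\in\Lambda:\lambda\le x,\ |U(\lambda)|\ge t\}.
$$
Throughout the paper
$$
L=\log\log x,\qquad \tau=\log(1/t),\qquad J=(\tau L^2/\pi)^{1/3}.
$$

\begin{thm}\label{thm:weak}
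In the weak coupling limit, as $x\to\infty$,
$$
N(x,t)\sim c(t)\,\frac{x}{\log x}\,\frac{e^{3J/2}}{L^{2/3}},\qquad
c(t)=4K^2\Big(\frac{2t}3\Big)^{1/2}\Big(\frac{\tau}{\pi^4}\Big)^{1/6},
$$
where $K=2^{-1/2}\prod_{q\equiv3\,(4)}(1-q^{-2})^{-1/2}$ is the Landau--Ramanujan constant.
\end{thm}

\begin{thm}\label{thm:strong}
In the strong coupling limit,
$$
\frac x{\log x}\,e^{3J/2-O(\sqrt L\log^2L)}\le N(x,t)\ll\frac x{\log x}\,e^{3J/2}.
$$
\end{thm}

The third result concerns individual quantum limits. Following \cite{KW}, we call a measure \emph{attainable} if it is the weak limit of some sequence of measures $\mu_n$. Each $\mu_n$ is attainable, and so is $\nu$. For $\Lambda'\subset\Lambda$ let $\Lambda'(x)$ be the number of its elements up to $x$.

\begin{thm}\label{thm:limits}
Let $\mu\ne\nu$ be a probability measure on the unit circle. In either coupling the following hold.
\begin{enumerate}
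\item If $\sigma_\lambda\to\mu$ along $\Lambda'$, then $\Lambda'(x)\ll(x/\log x)\exp(O(L^{2/3}))$.
\item If $\mu$ is attainable, there is a set $\Lambda'\subset\Lambda$ with
$$\Lambda'(x)=x/(\log x)^{1+o(1)}$$
along which the quantum limit on $S^*\T^2$ is the product of Haar measure and $\mu$.
\end{enumerate}
In the weak coupling limit we have in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item If $\mu$ is not attainable and $\sigma_\lambda\to\mu$ along $\Lambda'$, then $\Lambda'(x)\ll x/(\log x)^{2-\eps}$ for every $\eps>0$.
\end{enumerate}
\end{thm}

Thus \cite[Theorem 3]{KR} is true for every $A>1$, with \emph{all} of the mass on any prescribed $\mu_n$, and it is false for every $A<1$.

\subsection{Discussion}
The closest earlier work is by Kurlberg, Lester and Rosenzweig \cite{KLR}. They proved, in both couplings, that every attainable measure is a quantum limit in momentum. For the measures $\mu_n$ with $n$ odd, their Theorem 1.1 gives a proportion $(\log x)^{-1+o(1)}$ of the new eigenvalues, that is, $x/(\log x)^{3/2+o(1)}$ of them. Theorem \ref{thm:limits} gains a factor $(\log x)^{1/2+o(1)}$ and shows that no further power of $\log x$ can be gained. We are not aware of an earlier asymptotic formula for the number of scars in this model.

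All our results are unconditional, but they leave some questions open. We do not prove an asymptotic formula in the strong coupling limit. We do not determine all quantum limits either: non-attainable ones, and conditional results towards a classification, can be found in \cite{KLR}. Nothing is added here to the results of \cite{KR} on position scars or on dimension three.

\subsection{The frequency of scars in some other models}
For rectangular tori of Diophantine aspect ratio, scarring in momentum is the rule and quantum ergodicity fails \cite{KU17}. At the other extreme, the bouncing ball modes of the stadium billiard are predicted to be rarer than all modes by a power of the energy \cite{BSS}. The square torus lies in between, since the proportion of scarred states is $(\log x)^{-1/2+o(1)}$.

\subsection{Outline of the proofs}
The upper bounds come from orthogonality. The total weight that the $g_\lambda$ place on one $\psi_n$ is bounded, so there cannot be many more scarred eigenfunctions than circles with badly distributed lattice points. We count such circles asymptotically in Section \ref{sec:circles}.

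For the lower bounds we need $g_\lambda\approx\pm\psi_n$ for many of these $n$. This happens when the spectral equation, with the term $n$ removed, is out of balance at $n$. In \cite{KR,KLR} the imbalance is created by a neighbour $n+h\in\cN$ with $h$ bounded and $r(n+h)$ large, and requiring such a neighbour costs a factor $\sqrt{\log x}$. In the weak coupling limit we show that no neighbour is needed. (That most new eigenvalues are then close to old ones is known from \cite{RU14}.) In the strong coupling limit we use a neighbour at distance roughly $(\log x)^{\log2}$, and at this distance the cost is only $\exp(O(\sqrt L\log^2L))$.

Three devices are taken from \cite{KLR}: truncating the spectral equation by a mean square estimate, bounding the remaining terms by Henriot's theorem, and using primes in narrow sectors to prescribe the limit.

Section \ref{sec:background} collects background and Section \ref{sec:aux} contains three spectral lemmas. The theorems are proved in Sections \ref{sec:weak}--\ref{sec:limits}. Implied constants may depend on $k,t,\eps$ and the coupling.

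\section{Background}\label{sec:background}

\subsection{Point scatterers on the flat torus}
Put $E(y)=\sum_{1\le n\le y}r(n)-\pi y$. We use the classical facts that $E(y)\ll y^{1/3}$ and that the gaps of $\cN$ near $y$ are $O(y^{1/4})$.

Let $\lambda$ be large, let $\sqrt\lambda/2\le Z\le\lambda/2$, and let $I$ be an interval with endpoints $\lambda\pm Z+O(\lambda^{1/4})$. Partial summation gives, for an absolute constant $c_0$,
\begin{equation}\label{eq:far}
\sum_{n\notin I}r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)
=-\pi\log\lambda+c_0+O\Big(\frac{\lambda^{1/3}}Z+\frac Z\lambda\Big).
\end{equation}
Hence there are constants $C$ and $0<\delta\le1/2$ such that, for large $\lambda\in\Lambda$,
\begin{equation}\label{eq:spec}
S(\lambda)=F(\lambda)+O(\lambda^{-\delta}),\qquad
F(\lambda)=\begin{cases}C&\text{(weak)},\\ C-\pi\log\lambda&\text{(strong)}.\end{cases}
\end{equation}
This relation and the interlacing of $\Lambda$ with $\cN$ are all we use about the strong coupling limit. By \eqref{eq:far}, the relation also holds for the window $|n-\lambda|\le\sqrt\lambda$ used in \cite{KLR}.

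Partial fractions give
\begin{equation}\label{eq:gram}
\langle G_\lambda,G_{\lambda'}\rangle=\frac{S(\lambda)-S(\lambda')}{\lambda-\lambda'}\qquad(\lambda\ne\lambda').
\end{equation}
In particular, the $g_\lambda$ are orthonormal in the weak coupling limit.

Observables are quantized as in \cite{KU14,KR}. For $v\in\Z^2$ and a function $\phi$ on the unit circle,
$$\Op(e_v\phi)\,e_\xi=\phi(\xi/|\xi|)\,e_{\xi+v},$$
with $\phi$ replaced by its mean when $\xi=0$. This operator has norm at most $\|\phi\|_\infty$. If $w_\lambda(n)\ge1-\eps$, then $g_\lambda$ is within $\sqrt{2\eps}$ of $\pm\psi_n$, and the Fourier coefficients of $\sigma_\lambda$ and $\mu_n$ differ by at most $2\eps$.

\subsection{Number theoretic background}
A prime $p\equiv1\pmod4$ is called \emph{split}. We write it as $a^2+b^2$ with $0<b<a$ and put $\theta_p=\arctan(b/a)$. The ratio $\theta_p/\pi$ is irrational.

For coprime positive $m,n\in\cN$ we have $\mu_{mn}=\mu_m*\mu_n$. So the function
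$$u(n)=\int e^{4ik\theta}\,d\mu_n(\theta),$$
extended by $0$ outside $\cN$, is multiplicative on the positive integers. It satisfies $|u|\le1$ and $U(\lambda)=\sum_nw_\lambda(n)u(n)$. For split $p$ we have $u(p)=\cos4k\theta_p$ and $|u(p^j)|<1$ for all $j\ge1$. Also $|u(2^j)|=|u(q^{2j})|=1$ for primes $q\equiv3\pmod4$.

We need the Siegel--Walfisz theorem for Gaussian primes in sectors \cite{Kub,Mit}, in the following form. For each $A>0$, uniformly for odd $q$, $(a,q)=1$, intervals $I\subset[0,\pi/4]$ and $y\ge2$,
\begin{multline}\label{eq:sector}
\#\{p\le y\text{ split}:\ p\equiv a\ (q),\ \theta_p\in I\}\\
=\frac{2|I|}\pi\,\frac{\operatorname{li}(y)}{\varphi(q)}+O_A\Big(\frac y{(\log y)^A}\Big).
\end{multline}
Let $\Theta$ be uniform on $[0,2\pi]$. Let $g:[0,1]\to[0,1]$ be nondecreasing, and put $\bar g=\frac12\mathbf E\,g(|\cos\Theta|)$. Summing over split primes, we deduce, uniformly in $g$ and $2\le y\le z$,
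\begin{align}
\sum_{y<p\le z}g(|u(p)|)\log p&=\bar g\,(z-y)+O\big(z(\log y)^{-10}\big),\label{eq:cheb}\\
\sum_{y<p\le z}\frac{g(|u(p)|)}p&=\bar g\log\frac{\log z}{\log y}+O\big((\log y)^{-10}\big).\label{eq:mertens}
\end{align}
For $g(v)=v^s$ with $s\ge1$, the mean $\bar g$ equals
$$\kappa(s):=\frac{\Gamma((s+1)/2)}{2\sqrt\pi\,\Gamma(s/2+1)}=\frac{1+O(1/s)}{\sqrt{2\pi s}}.$$
From now on $s=J/(2\tau)$. This choice gives
\begin{equation}\label{eq:tilt}
t^{-s}=e^{J/2},\qquad \sum_{p\le x}\frac{|u(p)|^s}p=\kappa(s)L+O(1)=J+O(1).
\end{equation}

\subsection{Sieve and dispersion results}
Let $d_2$ be the divisor function, put $Y=\lfloor(\log x)^{20}\rfloor$, and for multiplicative $f\ge0$ write
$$\fm(f)=\frac1{\log x}\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).$$

\begin{thm}[Shiu \cite{Shiu}, Henriot \cite{Hen}]\label{thm:henriot}
Let $j\le3$, and let $f_1,\dots,f_j$ be multiplicative with $0\le f_i\le d_2^3$. Then $\sum_{n\le x}f_1(n)\ll x\,\fm(f_1)$. For distinct integers $h_i$ with $|h_i|\le Y$,
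$$\sum_{x<n\le2x}\ \prod_{i\le j}f_i(n+h_i)\ll xL\prod_{i\le j}\fm(f_i).$$
The implied constants are absolute.
\end{thm}

The second bound is \cite[Corollary 2]{Hen} for the polynomial $\prod(X+h_i)$. The primes dividing its discriminant contribute a factor $(\log L)^{O(1)}\ll L$.

A sequence $\beta$ is called \emph{Siegel--Walfisz} if for every $A>0$, uniformly in $y\ge2$, $b\ge1$ and $(a,q)=1$,
$$\sum_{\substack{y<n\le2y,\ (n,b)=1\\ n\equiv a\ (q)}}\beta_n
=\frac1{\varphi(q)}\sum_{\substack{y<n\le2y\\(n,bq)=1}}\beta_n+O_A\Big(\frac{d_2(b)\,y}{(\log y)^A}\Big).$$

\begin{thm}[Fouvry--Radziwi\l\l\ {\cite[Corollary 1.1(i)]{FR}}]\label{thm:FR}
Let $\alpha$ and $\beta$ be bounded by $1$ and supported on $(M_1,2M_1]$ and $(M_2,2M_2]$, with $\beta$ Siegel--Walfisz. Suppose that $M_1M_2/2\le Z\le4M_1M_2$, $1\le|a|\le Z/12$ and
$$\exp((\log Z)^\eps)\le M_2\le Q^{-11/12}Z^{17/36-\eps}.$$
Then for every $A>0$, with $I=(Z,2Z]$,
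$$\sum_{\substack{Q\le d\le2Q\\(d,a)=1}}\Big|\sum_{\substack{mn\in I\\mn\equiv a\ (d)}}\alpha_m\beta_n-\frac1{\varphi(d)}\sum_{\substack{mn\in I\\(mn,d)=1}}\alpha_m\beta_n\Big|\ll_A\frac Z{(\log Z)^A}.$$
\end{thm}

The products $mn$ lie in $(M_1M_2,4M_1M_2]$. Adding and subtracting a bounded number of instances of the theorem, we may therefore take $I$ to be any interval.

\section{Auxiliary results}\label{sec:aux}

\subsection{Nearby eigenvalues}
For $n\in\cN$ put $S_n(\lambda)=S(\lambda)-r(n)/(n-\lambda)$, which is regular at $n$, and
$$D(n)=S_n(n)-F(n),\qquad B(n)=\sum_{m\ne n}\frac{r(m)}{(m-n)^2}.$$
The new eigenvalues in the two gaps of $\cN$ next to $n$ are called \emph{adjacent} to $n$.

\begin{lem}\label{lem:near}
If $n\in\cN$ is large and $|D(n)|\ge1$, then some $\lambda$ adjacent to $n$ satisfies
$$1-w_\lambda(n)\le16\,r(n)^2B(n)/D(n)^2.$$
\end{lem}

\begin{proof}
Choose $\lambda$ so that $\lambda-n$ has the sign of $D(n)$. The function $S_n$ is increasing between the two neighbours of $n$ in $\cN$, and $S(\lambda)=F(n)+o(1)$ by \eqref{eq:spec}. Since $r(n)/(\lambda-n)=S_n(\lambda)-S(\lambda)$, we get $|\lambda-n|\le2r(n)/|D(n)|$.

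We may assume that the claimed bound is less than $1$. Then $|\lambda-n|\le\frac12B(n)^{-1/2}\le\frac12|m-n|$ for every $m\in\cN\setminus\{n\}$, and so
$$1-w_\lambda(n)\le\frac{(\lambda-n)^2}{r(n)}\sum_{m\ne n}\frac{r(m)}{(m-\lambda)^2}\le\frac{16\,r(n)B(n)}{D(n)^2}.\qedhere$$
\end{proof}

\subsection{Truncating the spectral equation}
The next lemma is a variant of the truncation in \cite[Section 3]{KLR}.

\begin{lem}\label{lem:trunc}
There is a set $\cE$ of size $O(x/(\log x)^{10})$ such that every $n\in\cN\cap(x,2x]$ outside $\cE$ satisfies $\sum_{|h|>Y}r(n+h)/h^2\le1/\log x$ and
$$D(n)=\sum_{0<|h|\le Y}\frac{r(n+h)}h+O(1)-\begin{cases}\pi\log n&\text{(weak)},\\0&\text{(strong)}.\end{cases}$$
\end{lem}

\begin{proof}
The first sum has mean $O(1/Y)$ over $n\in(x,2x]$, so the first claim follows from Markov's inequality. For the second, put $Z=\lfloor\sqrt x\rfloor$. By \eqref{eq:far} it suffices to show that, for each choice of sign,
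\begin{equation}\label{eq:var}
\sum_{x<n\le2x}\Big|\sum_{Y<h\le Z}\frac{r(n\pm h)-\pi}h\Big|^2\ll\frac{x\log^4x}Y.
\end{equation}

For $1/3<\Re z<1$ we have $\int_0^\infty E(y)y^{-z-1}dy=4\zeta_{\Q(i)}(z)/z$. The fourth moment bounds for $\zeta(z)$ and for the $L$-function modulo $4$ give $\int_0^T|\zeta_{\Q(i)}(\frac12+iv)|^2dv\ll T\log^4T$. Plancherel's theorem therefore yields
$$\int_0^\infty|E(y+\theta y)-E(y)|^2\,\frac{dy}{y^2}\ll\theta\log^4(2/\theta)\qquad(0<\theta\le1).$$

We pass to additive shifts as in \cite{SV}. Let $1\le h\le Z$. Insert $E(y+v)$, average over $2h\le v\le3h$, and then substitute $v=\theta y$. This gives
\begin{align*}
\int_{x/2}^{2x+1}|E(y+h)-E(y)|^2dy&\ll\frac1h\int_{x/2}^{3x}\!\int_0^{3h}|E(y+v)-E(y)|^2\,dv\,dy\\
&\ll xh\log^4x.
\end{align*}
For integral $h$ the integrand on the left is constant between consecutive integers. Hence $\sum_{0<j\le h}(r(n\pm j)-\pi)$ has mean square $O(h\log^4x)$ over $n\in(x,2x]$. Abel summation and Minkowski's inequality now give \eqref{eq:var}.
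\end{proof}

\subsection{Almost orthogonality}
In the strong coupling limit the following lemma replaces Bessel's inequality.

\begin{lem}\label{lem:bessel}
Let $\gamma=\delta/4$. For any function $b:\cN\to[0,1]$,
$$\sum_{x<\lambda\le2x}\ \sum_{n\in\cN}b(n)w_\lambda(n)\ll\sum_{n\le3x}b(n)+x^{1-\gamma}.$$
\end{lem}

\begin{proof}
Discard the $O(x^{1-\gamma})$ eigenvalues lying in gaps of $\cN$ longer than $x^\gamma$. The others have $\|G_\lambda\|^2\ge x^{-2\gamma}$. For them the terms with $|n-\lambda|>\sqrt x$ carry weight $O(x^{2\gamma-1/2})=O(x^{-\gamma})$, and we discard these terms too.

Cut $(x,2x]$ into blocks of length at most $\sqrt x$, and distribute the remaining eigenvalues of each block alternately into two families. Members of one family are at least $1$ apart. By \eqref{eq:spec} and \eqref{eq:gram} they satisfy
$$|\langle g_\lambda,g_{\lambda'}\rangle|\ll x^{2\gamma-\delta}/|\lambda-\lambda'|.$$
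So the off-diagonal row sums of the Gram matrix of a family are $O(x^{-\delta/2}\log x)$, and this matrix has norm at most $2$. Consequently $\sum_\lambda w_\lambda(n)\le2$ over each family. Each $n$ is within $\sqrt x$ of only $O(1)$ blocks, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

\subsection{Circles with badly distributed lattice points}\label{sec:circles}
Let $M(x,t)$ be the number of $n\le x$ with $|u(n)|\ge t$. Let $M^*(x,t)$ count those among them that are composed of split primes.

\begin{prop}\label{prop:circles}
Uniformly for $t$ in compact subsets of $(0,1)$,
$$M(x,t)\sim4K^2M^*(x,t)\sim c(t)\,\frac x{\log x}\,\frac{e^{3J/2}}{L^{2/3}}.$$
\end{prop}

\begin{proof}
The function $X(n)=-\log|u(n)|\in[0,\infty]$ is additive, and we are counting the $n$ with $X(n)\le\tau$.

\emph{Step 1: a probabilistic model.}
Let $\varpi$ be the law of $-\log|\cos\Theta|$. Put $P_j(v)=\varpi^{*j}([0,v])$, which is $0$ for $v\le0$, and
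$$\Phi(L,v)=\frac12\sum_{j\ge1}\frac{(L/2)^{j-1}}{(j-1)!}P_j(v),\qquad\Phi=\Phi(L,\tau).$$
The density of $\varpi$ is $\frac{\sqrt2}\pi v^{-1/2}e^{-v/2}(v/\sinh v)^{1/2}$, and the last factor is $1+O(v^2)$. On the simplex $v_1+\dots+v_j\le v$, with weight $\prod v_i^{-1/2}$, the quantities $v-\sum v_i$ and $\sum v_i^2$ both have mean $O(1/j)$ when $v$ is bounded. Dirichlet's integral therefore gives, for bounded $v>0$,
$$P_j(v)=e^{-v/2}\,\frac{(2v/\pi)^{j/2}}{\Gamma(j/2+1)}\,e^{O(1/j)}.$$
By Stirling's formula and the definition of $J$,
\begin{equation}\label{eq:Phi}
\Phi=\frac{\sqrt t}{\pi\sqrt2\,L}\sum_{j\ge1}\Big(\frac{eJ}j\Big)^{3j/2}e^{O(1/j)}
\sim\frac{\sqrt t}L\Big(\frac{2J}{3\pi}\Big)^{1/2}e^{3J/2}.
\end{equation}
Here we used that the summand is $\exp\big(\frac32J-\frac3{4J}(j-J)^2+o(1)\big)$ for $|j-J|\le J^{3/5}$, and that the other terms are negligible. Thus $4K^2\Phi\sim c(t)L^{-2/3}e^{3J/2}$, and we must show that $M(x,t)\log x\sim4K^2x\Phi$.

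The terms with $j\le J/2$ make up an exponentially small part of \eqref{eq:Phi}, and $P_j(\tau-v)\ll e^{-jv/(2\tau)}P_j(\tau)$. Hence there is $c>0$ such that, for $L'=L+O(\log L)$ and $v\ge0$,
\begin{equation}\label{eq:decay}
\Phi(L',\tau)\sim\Phi,\qquad\Phi(L',\tau-v)\ll e^{-cJv}\Phi.
\end{equation}

\emph{Step 2: passing to a logarithmic sum.}
Put $y=\log x$, so that $\log y=L$. We have
$$\sum_{n\le x}\Big(\log x-\sum_{p\|n,\ p>y}\log p\Big)\ll xL,$$
and the summands are nonnegative. Write $n=mp$. Dropping the condition $p\nmid m$ costs $O(x)$, so
$$M(x,t)\log x=\sum_{m\le x/y}\ \sum_{\substack{y<p\le x/m\\X(p)\le\tau-X(m)}}\log p+O(xL).$$
We evaluate the inner sum by \eqref{eq:cheb}. By \eqref{eq:tilt},
$$\sum_{m\le x,\ X(m)\le\tau}\frac1m\le t^{-s}\sum_{m\le x}\frac{|u(m)|^s}m\ll e^{3J/2}\ll L^{2/3}\Phi,$$
so the total error is $O(x+xL^{-9}\Phi)$. Extending the sum to $m\le x$ costs $O(xL)$, and $\Phi$ grows faster than any power of $L$. Thus
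$$M(x,t)\log x=x\sum_{m\le x}\frac{P_1(\tau-X(m))}{2m}+o(x\Phi).$$

Let $\Sigma(z)$ be the same sum taken over all $m$ with no prime factor above $z$. The sum over $m\le x$ is at most $\Sigma(x)$. It is at least $\Sigma(x^{1/L^2})-o(1)$, since by Rankin's trick the terms $m>x$ of this last sum contribute $O(e^{-L^2}\log x)$. So it suffices to prove that $\Sigma(z)\sim4K^2\Phi$ for $x^{1/L^2}\le z\le x$.

\emph{Step 3: the Euler product.}
Write $m=m_1m_2m_3$. Here $m_1$ has no split prime factor, $m_2$ is composed of split primes up to $y$, and $m_3$ is composed of split primes in $(y,z]$. The sum over $m_1$ gives the factor
$$2\prod_{q\le z,\ q\equiv3\,(4)}(1-q^{-2})^{-1}\sim4K^2.$$
Omitting this factor gives the result for $M^*$.

To treat $m_3$, put $L'=\log(\log z/\log y)=L+O(\log L)$ and
$$V=\sum_{y<p\le z,\ p\text{ split}}\frac{\delta_{X(p)}}p,\qquad V_0=\frac{L'}2\varpi.$$
For $v\le\tau$ we have
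$$\sum_{m_3}\frac{P_1(v-X(m_3))}{2m_3}=\frac12\sum_{j\ge0}\frac{(\varpi*V^{*j})([0,v])}{j!}+O(1).$$
Indeed, the two sides agree on squarefree products, and the other products contribute $O(y^{-1}\log z)$ to each side. With $V_0$ in place of $V$, the series on the right would be $\Phi(L',v)$.

By \eqref{eq:mertens}, the distribution functions of $V$ and $V_0$ differ by $O(L^{-10})$. So for any positive measure $W$ on $[0,\infty)$ and $v\le\tau$,
$$\big|((V-V_0)*W)([0,v])\big|\ll L^{-10}W([0,\tau])\le L^{-10}e^{s\tau}\int e^{-sa}\,dW(a).$$
The Laplace transforms of $V$ and $V_0$ at $s$ are at most $J+O(1)$, by \eqref{eq:tilt}. Exchanging the factors $V$ for $V_0$ one at a time, we obtain
$$\sum_{m_3}\frac{P_1(v-X(m_3))}{2m_3}=\Phi(L',v)+O(L^{-10}e^{3J/2}).$$
Since $\sum1/m_2\ll L$, it follows that
$$\Sigma(z)=(4K^2+o(1))\sum_{m_2}\frac{\Phi(L',\tau-X(m_2))}{m_2}+o(\Phi).$$

By \eqref{eq:decay}, the term $m_2=1$ of the sum is $(1+o(1))\Phi$, and the other terms total
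$$\ll\Phi\cdot\Big(\exp\Big(\sum_{p\le y,\ p\text{ split}}\ \sum_{j\ge1}\frac{|u(p^j)|^{cJ}}{p^j}\Big)-1\Big).$$
Fix $y_0$. The part $p\le y_0$ of the double sum tends to $0$, because $|u(p^j)|<1$. By \eqref{eq:mertens} the rest is $O(\kappa(cJ)\log L+1/\log y_0)$, and $\kappa(cJ)\log L\to0$. Letting $y_0\to\infty$ shows that the double sum is $o(1)$, which completes the proof.
\end{proof}

\subsection{Pairing circles with eigenfunctions}
In this subsection and the next the coupling is weak. We say that $n\ge8$ and $\lambda$ are \emph{paired} if $\lambda$ is adjacent to $n$ and $w_\lambda(n)\ge1-1/\log n$. This weight exceeds $1/2$, and both $(\psi_n)$ and $(g_\lambda)$ are orthonormal, so the pairing is one-to-one.

\begin{prop}\label{prop:pair}
For every $\eps>0$, all but $O(x/(\log x)^{2-\eps})$ of the $n\le x$ with $|u(n)|\ge t$ are paired. The same holds for the $\lambda\le x$ with $|U(\lambda)|\ge t$.
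\end{prop}

\begin{proof}
Let $\cB=\{n\ge1:|u(n)|\ge t/2\}$ and $A(n)=\sum_{0<|h|\le Y}r(n+h)/|h|$. Fix $s_0$ with $4\kappa(s_0)<\eps/2$, and let $f=|u|^{s_0}(r/4)^2$. Then $\fm(f)\ll(\log x)^{-1+\eps/2}$ and $\fm(r/4)\ll1$, so Theorem \ref{thm:henriot} gives
$$\sum_{n\in\cB\cap(x,2x]}r(n)^2(1+A(n))\ll xL^2(\log x)^{-1+\eps/2}.$$
Hence all but $O(x/(\log x)^{2-\eps})$ of the $n\in\cB\cap(x,2x]$ lie outside $\cE$ and satisfy $r(n)^2(1+A(n))\le\frac12\log x$.

For these $n$ we have $A(n)\le\frac1{32}\log x$. Lemma \ref{lem:trunc} then gives $|D(n)|\ge3\log x$ and $B(n)\le1+A(n)$. By Lemma \ref{lem:near}, some adjacent $\lambda$ has $1-w_\lambda(n)\le8/(9\log x)$, so $n$ is paired. Summing over dyadic intervals proves the first assertion, even with $t/2$ in place of $t$.

Now let $\mathcal U$ be the set of unpaired $\lambda\in(0,x]$ with $|U(\lambda)|\ge t$. Each such $\lambda$ has weight at least $t/2$ on $\cB$. Its weight on the integers $n>2x$ is $O(x^{-1/2})$, since $\|G_\lambda\|^2\gg x^{-1/2}$. By Bessel's inequality, $\sum_{\lambda\in\mathcal U}w_\lambda(n)$ is at most $1/\log n$ when $n$ is paired, and at most $1$ otherwise. Therefore
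$$\frac t4\,|\mathcal U|\le\sum_{\substack{n\in\cB,\ n\le2x\\n\text{ paired}}}\frac1{\log n}+\sum_{\substack{n\in\cB,\ n\le2x\\n\text{ unpaired}}}1\ll\frac x{(\log x)^{2-\eps}}.\qedhere$$
\end{proof}

\subsection{Conclusion}
If $n\in[\sqrt x,2x]$ is paired with $\lambda$, then $|\lambda-n|\ll x^{1/4}$ and $|U(\lambda)-u(n)|\le4/\log x$. By Proposition \ref{prop:pair}, up to an error $O(x/(\log x)^{3/2})$, the count $N(x,t)$ lies between
$$M\big(x-x^{1/3},\,t+4/\log x\big)\quad\text{and}\quad M\big(x+x^{1/3},\,t-4/\log x\big).$$
These changes of $x$ and $t$ alter $J$ by $o(1)$. Theorem \ref{thm:weak} now follows from Proposition \ref{prop:circles}. \qed

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

\subsection{The upper bound}
By convexity, $|U(\lambda)|^s\le\sum_nw_\lambda(n)|u(n)|^s$. Lemma \ref{lem:bessel}, Theorem \ref{thm:henriot} and \eqref{eq:tilt} give
$$N(2x,t)-N(x,t)\ll t^{-s}\Big(\sum_{n\le3x}|u(n)|^s+x^{1-\gamma}\Big)\ll\frac x{\log x}\,e^{3J/2}.$$
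Summing over dyadic intervals proves the upper bound.

\subsection{Neighbours with many representations}
Let $\cP$ be the set of split primes $\ell\in(x^{1/200},x^{1/100}]$ with $\theta_\ell\le1/L$. By \eqref{eq:sector}, $\sum_{\ell\in\cP}1/\ell\asymp1/L$. Given a set $\cM$ of integers composed of split primes outside $\cP$, put
$$\cA=\{m\ell:\ m\in\cM,\ \ell\in\cP\}\cap(x,2x].$$
Each element of $\cA$ has exactly one such factorization. Fix $C_1>0$. We call $\cA$ \emph{admissible} if $r(n)\le(\log x)^{1/20}$ on $\cA$, and there are $W\ge1$ and a multiplicative $f$ with values in $[0,1]$ such that
$$\mathbf 1_{\cA}\le Wf,\qquad|\cA|\ge L^{-C_1}Wx\,\fm(f).$$
An admissible set has $|\cA|\ge L^{-C_1}x/\log x$. By Theorem \ref{thm:henriot}, for $j\le2$ and distinct nonzero shifts $|h_i|\le Y$,
\begin{equation}\label{eq:relative}
\sum_{n\in\cA}\ \prod_{i\le j}f_i(n+h_i)\ll L^{C_1+1}|\cA|\prod_{i\le j}\fm(f_i).
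\end{equation}
We also need a lower bound, of the type familiar from Titchmarsh's divisor problem.

\begin{lem}\label{lem:titch}
Let $\cA$ be admissible and let $h=4q$, where $q\le\log x$ is a prime congruent to $3$ modulo $4$. Then $\sum_{n\in\cA}r(n+h)\gg|\cA|/L$.
\end{lem}

\begin{proof}
Let $\chi$ be the nontrivial character modulo $4$. For $n\in\cA$ we have $(n,h)=1$ and $n+h\equiv1\pmod4$. So every divisor of $n+h$ is coprime to $hn$, and unless $n+h$ is a square,
$$r(n+h)=8\sum_{d\mid n+h,\ d<\sqrt{n+h}}\chi(d).$$
Cut $(x,2x]$ into $O((\log x)^{10})$ intervals $(Z,Z']$ of length at most $x/(\log x)^{10}$. In each of them replace the condition $d<\sqrt{n+h}$ by $d\le\sqrt Z$. There are $O(\sqrt x/(\log x)^{10})$ affected values of $d$ per interval, and each divides $O(\sqrt x/(\log x)^{10})$ of the numbers $n+h$. The total error, squares included, is thus $O(x/(\log x)^{10})$.

For odd $d$, the condition $d\mid m\ell+h$ is equivalent to $m\cdot2\ell\equiv-2h\pmod d$. Let $\beta$ be the indicator of $\{2\ell:\ell\in\cP\}$, restricted to a dyadic interval. This sequence is Siegel--Walfisz, uniformly in $x$: for even moduli both sums in the definition vanish, and for odd moduli we use \eqref{eq:sector}. Since $1/100<17/36-11/24$, Theorem \ref{thm:FR} applies to $\beta$ and to the dyadic pieces of $\mathbf 1_\cM$, for all $Q\le2\sqrt x$. Taking $A$ large, we get
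$$\sum_{n\in\cA}r(n+h)=8\sum_{n\in\cA}\ \sum_{\substack{d\le\sqrt{Z(n)}\\(d,hn)=1}}\frac{\chi(d)}{\varphi(d)}+O\Big(\frac x{(\log x)^{10}}\Big),$$
where $Z(n)$ is the left endpoint of the interval containing $n$.

The summand, with its coprimality condition, is the Dirichlet convolution of $\chi(d)/d$ with a multiplicative function $g$ supported on squarefree integers. Here $g(p)=-\chi(p)/p$ for $p\mid hn$, and $g(p)=\chi(p)/(p(p-1))$ otherwise. Since $\sum_d|g(d)|\sqrt d\ll x^\eps$, the inner sum equals
$$\frac\pi4\prod_p(1+g(p))+O(x^{-1/5})\gg\frac{\varphi(n)}n\gg\frac1L.\qedhere$$
\end{proof}

Put $T=\exp(\sqrt L\log^2L)$.

\begin{prop}\label{prop:strong}
In the strong coupling limit, let $\cA$ be admissible and $x$ large. Then at least $|\cA|/T^4$ of the $n\in\cA$ have an adjacent eigenvalue $\lambda$ with $w_\lambda(n)\ge1-(\log x)^{-1/5}$.
\end{prop}

\begin{proof}
Let $R=(\log x)^{\log2}$ and $H=R/T^2$. Consider the shifts $h=4q$ with $q\in(H,2H]$ a prime congruent to $3$ modulo $4$. There are $\gg H/L$ of them. Fix such an $h$ and give each $n\in\cA$ the mass $r(n+h)$. By Lemma \ref{lem:titch} the total mass is $\gg|\cA|/L$. We discard four subsets, each of mass $o(|\cA|/L)$.

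(a) \emph{The $n$ with $r(n+h)\notin[R/T,RT]$.} With $\rho=L^{-1/2}$ we have
$$\fm\big((r/4)^{1\pm\rho}\big)\asymp\exp\big((2^{\pm\rho}-1)L\big)\asymp R^{\pm\rho}.$$
By \eqref{eq:relative} and Rankin's trick, these $n$ have mass $O(L^{C_1+1}T^{-\rho}|\cA|)$. This suffices, as $T^{-\rho}=e^{-\log^2L}$.

(b) \emph{The $n$ for which}
$$A_h(n):=\sum_{0<|h'|\le Y,\ h'\ne h}\frac{r(n+h')}{|h'|}>L^{C_1+4}.$$
By \eqref{eq:relative}, $\sum_{n\in\cA}r(n+h)A_h(n)\ll L^{C_1+2}|\cA|$. So these $n$ have mass $O(|\cA|/L^2)$.

(c) \emph{The $n$ with $n+h'\in\cN$ for some $0<|h'|\le(\log x)^{1/3}$.} Here $h'\ne h$, and $\fm(\mathbf 1_\cN)\ll(\log x)^{-1/2}$. By \eqref{eq:relative} these $n$ have mass $O(L^{C_1+1}(\log x)^{-1/6}|\cA|)$.

(d) \emph{The remaining $n$ that lie in $\cE$.} Their mass is $O(RTx/(\log x)^{10})$.

Call what is left $\cA_h$. By (a), $|\cA_h|\gg|\cA|/(LRT)$, and every $n\in\cA_h$ satisfies
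$$T/8\le r(n+h)/h\le T^3.$$
Since $T/8>L^{C_1+4}$, condition (b) shows that the sets $\cA_h$ are disjoint. Their union therefore has size
$$\gg\frac HL\cdot\frac{|\cA|}{LRT}=\frac{|\cA|}{L^2T^3},$$
which exceeds $|\cA|/T^4$ for large $x$.

Finally, let $n\in\cA_h$. By Lemma \ref{lem:trunc} and (b),
$$|D(n)|\ge T/8-L^{C_1+4}-O(1)\ge1.$$
Using (c) as well,
$$B(n)\le\frac{T^3+L^{C_1+4}}{(\log x)^{1/3}}+\frac1{\log x}=(\log x)^{-1/3+o(1)}.$$
Since $r(n)^2\le(\log x)^{1/10}$ and $\frac13-\frac1{10}>\frac15$, Lemma \ref{lem:near} completes the proof.
\end{proof}

\subsection{Conclusion}
Put $t'=t(1+1/L)$. Let $\cM$ be the set of $m$ composed of split primes outside $\cP$ such that $|u(m)|\ge t'$ and $r(m)\le(\log x)^{1/21}$. We claim that
\begin{equation}\label{eq:Mcount}
|\cM\cap(Z,2Z]|\gg Z\Phi/\log x\qquad(x^{99/100}\le Z\le x).
\end{equation}
By Proposition \ref{prop:circles}, $M^*(2Z,t')-M^*(Z,t')\asymp Z\Phi/\log x$. Among the integers counted here, those with a prime factor in $\cP$ number at most
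$$\sum_{\ell\in\cP}\Big(M^*(2Z/\ell,t')+\frac{2Z}{\ell^2}\Big)\ll\frac{Z\Phi}{L\log x}.$$
Next apply Theorem \ref{thm:henriot} to $|u|^{s_0}r/4$. It shows that those with $r(m)>(\log x)^{1/21}$ number $O(Z(\log x)^{-1-1/21+2\kappa(s_0)})$, which is negligible for large fixed $s_0$. This proves \eqref{eq:Mcount}.

Summing \eqref{eq:Mcount} over $Z=x/\ell$ with $\ell\in\cP$ gives
$$|\cA|\gg\frac{x\Phi}{L\log x}\gg\frac x{\log x}\,\frac{e^{3J/2}}{L^{5/3}}.$$
For $\ell\in\cP$ we have $u(\ell)=1-O(L^{-2})$, so $|u(n)|\ge t(1+1/(2L))$ on $\cA$. Also $r(m\ell)=2r(m)$. By \eqref{eq:tilt}, the set $\cA$ is therefore admissible, with $f=|u|^s$, $W=t^{-s}$ and $C_1=2$.

The eigenvalues supplied by Proposition \ref{prop:strong} are distinct, because each has weight above $1/2$ on its own $n$. They are at most $3x$, and they satisfy
$$|U(\lambda)|\ge t(1+1/(2L))-2(\log x)^{-1/5}\ge t.$$
Thus $N(3x,t)\ge|\cA|/T^4$, which gives the lower bound. \qed

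\section{Proof of Theorem \ref{thm:limits}}\label{sec:limits}

Suppose that $\sigma_\lambda\to\mu\ne\nu$ along $\Lambda'$. Then there are $k$ and $t$ such that $|U(\lambda)|\ge t$ for all large $\lambda\in\Lambda'$. Part (1) therefore follows from Theorems \ref{thm:weak} and \ref{thm:strong}.

In the weak coupling limit, if infinitely many $\lambda\in\Lambda'$ are paired, then $\mu$ is a limit of measures $\mu_n$. So when $\mu$ is not attainable, all large $\lambda\in\Lambda'$ are unpaired, and part (3) follows from Proposition \ref{prop:pair}.

For part (2), first fix an integer $m_0$ composed of split primes. Take
$$\cM=\{m_0p:\ p>\sqrt x\text{ split},\ \theta_p\le1/L\},$$
and form $\cA$ as in Section \ref{sec:strong}. By \eqref{eq:sector}, $|\cA|\asymp x/(L^2\log x)$, with constants depending on $m_0$. Uniformly for $n=m_0p\ell\in\cA$,
$$\mu_n=\mu_{m_0}*\mu_p*\mu_\ell\to\mu_{m_0}\qquad(x\to\infty).$$

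We claim that at least $x/(\log x)^{1+o(1)}$ of the $n\in\cA$ have an adjacent $\lambda$ with $w_\lambda(n)=1-o(1)$. In the weak coupling limit this follows from Proposition \ref{prop:pair}, since the atomic measure $\mu_{m_0}$ has a nonzero Fourier coefficient of some order $4k\ge4$. In the strong coupling limit it follows from Proposition \ref{prop:strong}. Indeed, with $\omega(n)$ the number of distinct prime factors of $n$, the set $\cA$ is admissible for $f(n)=L^{-\omega(n)}$, $W=L^{\omega(m_0)+2}$ and $C_1=\omega(m_0)+5$.

For a given $v\ne0$, the condition $|\xi|=|\xi+v|$ confines $\xi$ to a line. So only $O(\sqrt x\log^2x)$ circles $|\xi|^2=n\le2x$ contain two lattice points within distance $\log x$ of each other. Discard these $n$. For the others,
$$\langle\Op(e_v\phi)\psi_n,\psi_n\rangle=0\qquad(0<|v|\le\log x).$$
Since $g_\lambda\mp\psi_n\to0$ in $L^2$, the corresponding eigenfunctions have as quantum limit the product of Haar measure and $\mu_{m_0}$.

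Finally, every attainable $\mu$ is a limit of such measures $\mu_{m_0}$. Factors $4$ and $q^2$ with $q\equiv3\pmod4$ do not change $\mu_n$. A remaining factor $2$ can be replaced by a large split prime with $\theta_p$ close to $\pi/4$. Let $x$ run through the powers of $2$, and let $m_0$ move sufficiently slowly along a sequence with $\mu_{m_0}\to\mu$. The union of the resulting sets of eigenvalues is a set $\Lambda'$ with the required quantum limit and with $\Lambda'(x)\ge x/(\log x)^{1+o(1)}$. The matching upper bound is part (1). \qed

\end{document}
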